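\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\lie}{\mathfrak}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\title{Critical points at infinity and Euler characteristic\\ of sections of generic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

By Bernstein's theorem, the Euler characteristic of a generic hypersurface in a torus is, up to sign, the normalized volume of its Newton polytope. By Kouchnirenko's theorem this volume is the degree of a torus orbit. Kaveh \cite{Ka} carried the resulting identity over to other groups.

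Let $G$ be a connected complex reductive group, $V$ a $G$-module, and $X\subset V$ a closed orbit of dimension $d$. Let $\mu(X)$ be the number of critical points on $X$ of a generic linear function $f$, now called the linear optimization degree \cite{MRWW}. For generic $c$, Morse theory gives $\chi(X\cap\{f=c\})=\chi(X)+(-1)^{d+1}\mu(X)$. The main theorem of \cite{Ka} assumes that generic orbits are closed and \emph{spherical}. It states that a generic orbit then has $\mu(X)=\deg X$, or equivalently
\begin{equation}\tag{$*$}
\chi(X\cap\{f=c\})=\chi(X)+(-1)^{d+1}\deg X .
\end{equation}

Later work has mostly stayed with spherical spaces. Kiritchenko \cite{Ki} computed the Euler characteristic of complete intersections in reductive groups. Brion and Joshua \cite{BJ} found the Chern classes of symmetric varieties of minimal rank, and Kaveh and Khovanskii \cite{KK} found the genus of complete intersections in any spherical space. Outside this class, the closest result that we know is due to Bik and Draisma \cite{BD}. They compute Euclidean distance degrees in orthogonal polar modules, and their Example on adjoint orbits amounts to $(*)$ for these orbits.

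We ask when $(*)$ is true and what replaces it otherwise. Let $C(X)\subset V$ be the cone over the points at infinity of $X$, and put $H_f=\{x\in V: f(\g x)=0\}$, as in \cite{Ka}. A module is \emph{visible} if its null cone has finitely many orbits.

\begin{Th}\label{A}
Every closed orbit satisfies $\mu(X)\le\deg X$. Suppose that $X$ has the largest dimension among the orbits in $V$. Then $(*)$ holds if and only if $H_f\cap C(X)=0$ for generic $f$. This is the case if $V$ is polar, and also if $C(X)$ has finitely many orbits, for instance if $X$ is spherical or $V$ is visible.
\end{Th}

This contains Kaveh's theorem. Our main result finds the exact range of $(*)$ among the irreducible modules of simple groups.

\begin{Th}[the main theorem]\label{B}
Let $G$ be simple and simply connected. Let $V$ be a nontrivial irreducible module whose generic orbit $X$ is closed. The following are equivalent.
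\begin{enumerate}
\item The identity $(*)$ holds.
\item The cone $C(X)$ has finitely many orbits.
\item The module $V$ is visible, or $G=SL_2$, or $V$ is one of five modules:
\[
SL_3:\ \ 2\om_1+\om_2,\ \ \om_1+2\om_2,\ \ 2\om_1+2\om_2;\qquad Sp_4:\ \ 3\om_1,\ \ 3\om_2 .
\]
\end{enumerate}
In all other cases $\mu(X)<\deg X$.
\end{Th}

The five modules have dimensions $15,15,27,20,30$. They are neither visible nor polar, and their generic orbits are not spherical.

Finally, we drop all hypotheses. Theorem \ref{C} computes the Euler characteristic of a generic linear section, of any codimension, of a generic orbit in \emph{any} module of \emph{any} connected reductive group. The answer uses only the weights, the roots and two numbers attached to the stabilizer. It decides $(*)$ for any given module, but we have no explicit list beyond that of Theorem \ref{B}.

Section 2 proves Theorem \ref{A} and develops ways to produce critical points at infinity. Section 3 proves the main theorem, and Section 4 gives the general formula.

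\section{The number of critical points and the degree of an orbit}

We fix a maximal torus $T$ and a Borel subgroup $B=TN$. The root vectors are $e_\beta$, the highest root is $\theta$, and simple roots are numbered as in Bourbaki. The \emph{labels} of a weight are its values on the simple coroots.

We also fix a Hermitian form on $V$ that is invariant under a maximal compact subgroup adapted to $T$. The correspondence $u\mapsto f=\la\cdot,u\ra$ takes $\g u$ onto $\g f$. We call this \emph{Hermitian symmetry}.

\subsection{Proof of Theorem \ref{A}}

The vector fields of $\g$ span $TX$, so $X\cap H_f$ is the critical scheme of $f|_X$. It is finite and reduced for generic $f$. By the refined B\'ezout theorem \cite[12.3]{Fu}, the degrees of the irreducible components of $\overline X\cap\overline{H_f}$ add up to at most $\deg X$. Hence $\mu(X)\le \deg X$, with strict inequality if $H_f\cap C(X)\ne0$.

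The codimension of $H_f$ is $\dim Gf$. By Hermitian symmetry, for generic $f$ this is the largest dimension of an orbit in $V$. If this equals $d$ and $H_f\cap C(X)=0$, then B\'ezout's theorem gives equality. Note that the condition $H_f\cap C(X)=0$ is open in $f$.

Suppose that $C(X)$ has finitely many orbits. Each of them is then stable under scalars. The conormal bundle of a nonzero orbit has dimension $\dim V$, and its projection to $V^*$ is unchanged when the base point is scaled. So the projection is not dominant, and $H_f\cap C(X)=0$ for generic $f$.

The cone $C(X)$ lies in the null cone, which settles the visible case. If $X$ is spherical, then $\C[C(X)]$ is multiplicity free, being a quotient of $\operatorname{gr}\C[X]$. Its components are then spherical and have finitely many orbits.

Let $V$ be polar. Since it has a closed orbit of maximal dimension, \cite{DK} gives an orthogonal decomposition $V=\lie c\oplus\g\lie c$. Here all vectors of $\lie c$ have closed orbits, and $\g u=\g\lie c$ for generic $u\in\lie c$. For $f=\la\cdot,u\ra$ we get $H_f=\lie c$, which meets the null cone only in $0$. \qed

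\subsection{Points at infinity of a generic orbit}

A cocharacter $\eta$ of $T$ gives gradings $V=\bigoplus V_j$ and $\g=\bigoplus\g_j$. It also gives a parabolic subgroup $P=LU$ with $\lie p=\g_{\ge0}$.

\begin{Lem}\label{lead}
\begin{enumerate}
\item[(a)] Every nonzero point of $C(X)$ is conjugate to a point of $w_m+V_{>m}$, for some dominant $\eta$, some $m>0$ and some $w\in X\cap V_{\le m}$.
\item[(b)] If $m>0$, $w\in X\cap V_{\le m}$ and $\g w+V_{\le m}=V$, then $w_m+V_{>m}\subset C(X)$.
\item[(c)] Let $m>0$, $x\in V_m$ and $w'\in V_{<m}$. Suppose that the image of $\g x+\g_xw'$ in $V/V_{<m}$ maps onto $V/V_{\le m}$ with kernel of dimension $k$. Then for generic $w\in V_{\le m}$ the orbit $X=Gw$ is generic, and $C(X)\supset Y+V_{>m}$ for a $k$-dimensional submanifold $Y\subset V_m$ through $w_m$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Write the point as $\lim_{t\to0}t^mg(t)v$, with $v\in X$ and $g\in G(\C((t)))$. Decompose $g=k_1\eta(t)^{-1}k_2$ with $k_i\in G(\C[[t]])$, and put $w(t)=k_2(t)v$. The point is conjugate to $\lim\sum_j t^{m-j}w(t)_j$, so $w=w(0)$ works.

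(b) Let $u\in V_{>m}$. By transversality there is a curve $w(t)$ in $X$ through $w$ with $w(t)_j=t^{j-m}u_j$ for $j>m$. The limit above is then $w_m+u$.

(c) The limit of $\g(x+\epsilon w')$ as $\epsilon\to0$ contains $\g x+\g_xw'$. By semicontinuity, for generic $w\in V_{\le m}$ the orbit $Gw$ is transversal to $V_{\le m}$ at $w$. For the same reason the projection $Gw\cap V_{\le m}\to V_m$ has rank at least $k$ there. Now apply (b).
\end{proof}

\subsection{How to find critical points at infinity}

From now on $X$ is a closed generic orbit. Call $f$ a \emph{conormal} at $x$ if $f(\g x)=0$. Its Hessian is the symmetric form $Q_f(\xi x,\xi'x)=f(\xi\xi'x)$ on $\g x$. If $x\in V_m$ and $m\neq0$, then $x\in\ker Q_f$.

We often combine conormals as follows. If $Q_{f'}$ is nondegenerate on $\ker Q_f/\C x$, then $Q_{f+\epsilon f'}$ has kernel $\C x$ for small $\epsilon\neq0$. This step can be iterated.

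Let $Y\subset C(X)\setminus0$ be a submanifold along which the dimension of orbits is constant, and let $x\in Y$. For a conormal $f$ at $x$ put
\[
K_f=\{\xi x:\ \xi\in\g,\ f(\xi z)=0\text{ for all }z\in\g x+T_xY\}\subset\ker Q_f .
\]

\begin{Lem}\label{dom}
If $K_f=0$ for some conormal $f$, then $(*)$ fails. This applies if $x\in V_m$, some $Q_f$ has kernel $\C x$, and $T_xY$ contains a vector $u\in V_{m'}\setminus\g x$, where $m,m'>0$.
\end{Lem}

\begin{proof}
Consider the map $(g,y,f')\mapsto gf'$, where $g\in G$, $y\in Y$ and $f'$ is a conormal at $y$. The image of its differential at $(1,x,f)$ contains $(\g x)^\perp$. Modulo $(\g x)^\perp$ it consists of the forms $\xi x\mapsto f(\xi z)$ with $z\in\g x+T_xY$. So its annihilator is $K_f$. If $K_f=0$, the map is a submersion, and $H_{f'}$ meets $C(X)\setminus0$ for all $f'$ in an open set.

For the last assertion take a generic conormal $f$. Then $K_f\subset\C x$. Also $x\notin K_f$, because $\eta x=mx$ and $f(\eta u)=m'f(u)\ne0$.
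\end{proof}

The next lemma uses Ein's self-duality of the normal bundle to a contact locus \cite{Ein}. Compare \cite{KM} for flag varieties.

\begin{Lem}\label{line}
Let $\nu\ne0$ be a dominant rational weight whose nonzero labels are at least $1$. Let $\eta$ be a positive multiple of $\nu$ under an invariant scalar product, and put $m=\la\nu,\eta\ra$. Let $L_\nu\subset L$ be the connected subgroup with Lie algebra $\ker\nu$.

In the setting above, suppose that $x\in V_m$ has a closed $L_\nu$-orbit and that $K_f\cap\lie px=0$ for some conormal $f$. If $(*)$ holds, then $O=G[x]\subset\PP V$ maps onto $G/P$ and contains a line $\ell$ with the following properties. The class of $\ell$ in $G/P$ is a simple coroot $\alpha^\vee$ with $\la\nu,\alpha^\vee\ra=1$, and
\begin{equation}\label{ein}
2\deg T_O|_\ell\ge\dim O+3 .
\end{equation}
\end{Lem}

\begin{proof}
Since $x$ is $L_\nu$-semistable, $\eta$ is its optimal destabilizing cocharacter \cite{Ne}. So the stabilizer of $[x]$ lies in $P$ \cite{Ke}, which gives the map $O\to G/P$.

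Take a generic conormal $f$. By Lemma \ref{dom}, $K_f\neq0$, and hence $\ker Q_f\not\subset\lie px$. By biduality, $f$ is tangent to $\overline O$ along a linear space $\Pi=\PP(\ker Q_f)$, of dimension $k\ge1$. Choose a line $\ell\subset\Pi$ through $[x]$ that is not tangent to $P[x]$. It lifts to $G\times^P\overline{P[x]}$, and its map to $G/P$ is not constant.

Let $F$ be a homogeneous $L_\nu$-invariant on $V_m$, of degree $e>0$, with $F(x)\ne0$. As a function on $V_{\ge m}$ it is a $P$-semi-invariant. It defines a nonzero section of a line bundle of degree $e(1-\la\nu,\ell\ra)$ on $\ell$. By the assumption on labels, the class of $\ell$ is as stated and this section has no zeros.

Thus each point of $\ell$ is conjugate to a vector of $V_{\ge m}$ whose $V_m$-component lies in $\overline{Lx}\cap\{F\ne0\}=Lx$. Such a point lies in $\overline O$ and has $[x]$ in its orbit closure. Hence $\ell\subset O$.

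By generic smoothness of the map from the conormal bundle of $O$ to the dual variety, the Hessian of $f$ has constant rank along $\ell$. So it identifies $\mathcal N=(T_O/T_\Pi)|_\ell$ with $\mathcal N^*(1)$. Therefore $\deg T_O|_\ell=k+1+(\dim O-k)/2$.
\end{proof}

\section{Irreducible modules and the main theorem}

Now $G$ is simple of rank $n$, and $V$ is irreducible with highest weight $\lambda\ne0$. Up to automorphisms of $G$, the visible modules are the following \cite{Kac,PV}:
\begin{itemize}
\item the adjoint modules, and the smallest modules of $G_2,F_4,E_6,E_7$;
\item for $SL_k$: $\C^k$, $S^2\C^k$, $\Lambda^2\C^k$, $\Lambda^3\C^k$ $(k\le9)$, $\Lambda^4\C^8$, $S^3\C^2$, $S^4\C^2$, $S^3\C^3$;
\item for $Spin_k$: $\C^k$, $S^2_0\C^k$, and the (half-)spin modules for $k\le16$, $k\ne15$;
\item for $Sp_{2k}$: $\C^{2k}$, $\Lambda^2_0\C^{2k}$, $\Lambda^3_0\C^6$, $\Lambda^4_0\C^8$.
\end{itemize}
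They are polar, and their generic orbits are closed whenever they have a nonconstant invariant. They are exactly the irreducible modules with a polynomial ring of invariants.

All other irreducible modules are \emph{$2$-large}, by a theorem of Schwarz \cite{Sch} (see also \cite[\S3]{HS}). This means three things. Principal orbits are closed with finite stabilizers. Their complement has codimension at least $2$. The set of points with $j$-dimensional stabilizer has codimension at least $j+2$ for $j\ge1$.

In rank two, with simple roots $\alpha,\beta$, we write $V[ij]$ for the weight space of $\lambda-i\alpha-j\beta$. If it is a line, $v_{ij}$ is a generator.

Theorem \ref{A} gives $(2)\Rightarrow(1)$. We prove $(3)\Rightarrow(2)$ and then $(1)\Rightarrow(3)$.

\subsection{Modules with finitely many orbits at infinity}

The visible case is clear. In Lemma \ref{lead}(a), the subspace $V_{\le m}$ meets the generic orbit. Therefore
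\begin{equation}\label{codim}
\dim V_{>m}\le\dim G/P',\qquad P'=\text{the stabilizer of }V_{>m}.
\end{equation}
For binary forms of degree $k\ge3$ this shows that $C(X)$ consists of $0$ and the orbits of $z_1^k$ and $z_1^{k-1}z_2$, as is known from \cite{AF}.

For $SL_3$ we may take $\lambda=2\om_1+b\om_2$ with $b=1,2$, and $\alpha=\alpha_1$. For $Sp_4$ let $\alpha$ be the root with label $3$. Define
\[
\begin{array}{llll}
SL_3:& A=\la v_{00},v_{10},v_{01}\ra,& A'=V[20]+V[11]+V[02],&\kappa=11;\\
Sp_4:& A=\la v_{00},v_{10},v_{20},v_{11}\ra,& A'=V[30]+V[21]+V[12],&\kappa=21.
\end{array}
\]
The last summand of $A'$ vanishes if $b=1$, respectively if $\alpha$ is short.

We have $\dim A=\dim G/B$. So $X$ meets the $B^-$-stable complement of $A$ in finitely many $B^-$-orbits. Their $A'$-components form finitely many orbits $Tx_i$, with each $x_i$ generic in $A'$.

Condition \eqref{codim} forces $V_{>m}\subset A$, and leaves three possibilities.
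\begin{enumerate}
\item[(i)] $V_{>m}=A$. Then $w_m\in\overline{Tx_i}$ for some $i$.
\item[(ii)] $V_{\ge m}\subset A+V[\kappa']$, where $V[\kappa']$ is a summand of $A'$ other than $V[\kappa]$.
\item[(iii)] $\eta$ lies on a wall, $\dim V_{>m}=\dim G/P$, and $V_m\cong S^2\C^2\oplus\C$. This happens for $b=1$ with $V_{>m}=\la v_{00},v_{01}\ra$, and for $\alpha$ short with $V_{>m}=\la v_{00},v_{10},v_{11}\ra$.
\end{enumerate}
In case (iii) the vector $w_m$ is generic, so it is $L$-conjugate into $V[\kappa]$. After this conjugation, $w_m+V_{>m}$ lies in some $\overline{Tx_i}+A$. It remains to count the orbits meeting the sets $\overline{Tx_i}+A$ and $A+V[\kappa']$.

Each $\overline{Tx_i}$ has finitely many $T$-orbits. Let $x\in\overline{Tx_i}$ have a nonzero component in $V[\kappa]$. Then $x$ is generic in $A'$ or in $V[\kappa]$, and applying the positive root vectors gives $\lie nx=A$. Orbits of $N$ are closed, so $x+A=Nx$. The other points lie in some $A+V[\kappa']$.

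Let $y\in A+V[\kappa']$, and let $x$ be the sum of the components of $y$ whose weights are minimal in its support. If there are two such weights, they form one of the pairs
\[
(10,01),\ (20,01),\ (10,02)\ \text{ for }SL_3,\qquad (20,11),\ (30,11),\ (20,12)\ \text{ for }Sp_4 .
\]
In each case the two weights are linearly independent, and $\lie nx$ is the sum of all weight spaces above one of them. So $y\in Nx$, and each pair gives one $B$-orbit.

If there is only one minimal weight, then $y$ lies on a root string through $v_{00}$, or in $V[00]+\sum_jV[1j]$. In the latter case $y\in V[00]$, or $N$ removes the component in $V[00]$. We are left with binary forms of degree at most $3$ under $GL_2$, which form finitely many orbits. This proves $(3)\Rightarrow(2)$.

\subsection{Faces of the weight polytope}

For a proper set $I$ of simple roots, the \emph{face} $V_I$ is the module generated by the highest weight vector under the Levi subgroup $L_I$.

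\begin{Prop}\label{surj}
Suppose that $(*)$ holds. Let $P=LU$ be a maximal parabolic subgroup, $V^U$ its face, and $\mathcal V=G\times^PV^U$. Then $V^U\subset C(X)$, and there is a surjection of vector bundles $G\times^P(\g/\lie u)\to\mathcal V^*$ on $G/P$. In particular $\dim V^U\le\dim P$.
\end{Prop}

\begin{proof}
Let $\pi:V\to V^U$ be the $L$-equivariant projection, and put $Z=\overline{\pi(X)}$. This is an irreducible $L$-stable cone, and $Z\subset C(X)$ by Lemma \ref{lead}(b). Its dimension is $e=\max_w\dim\pi(\g w)\geq1$. By Hermitian symmetry, $E_f=(\g f)|_{V^U}$ has dimension at most $e$ for every $f$. Its annihilator is $H_f\cap V^U$.

Fix $f$ with $H_f\cap C(X)=0$. For every $g$, the annihilator of $E_{g^{-1}f}$ meets $Z$ only in $0$, so $\dim E_{g^{-1}f}=e$. These spaces form a subbundle $\mathcal E\subset\mathcal V^*$, which is a quotient of $G\times^P(\g/\lie u)$.

Suppose that $\mathcal E\ne\mathcal V^*$. The Chow form of $Z$ is a $P$-semi-invariant, and it vanishes on no fibre of $\mathcal E$. The centre of $L$ acts on $V^U$ by scalars, and this determines the weight of the Chow form. We obtain $c_1(\mathcal E)/e=c_1(\mathcal V^*)/\dim V^U$. But irreducible homogeneous bundles are stable \cite{Um}, a contradiction. So $e=\dim V^U$ and $Z=V^U$.
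\end{proof}

\begin{Prop}\label{face}
If $(*)$ holds, then no proper subdiagram $I$ carries one of the following:
\begin{enumerate}
\item a single node with label at least $4$;
\item a path with at least two nodes, whose nonzero labels are exactly at its two ends;
\item $A_2$ or $B_2$ with labels $3$ and $0$;
\item an adjoint module of rank at least $2$, $S^2_0\C^k$ $(k\ge5)$, $\Lambda^2_0\C^{2k}$ $(k\ge3)$, or $\Lambda^4_0\C^8$;
\item the module $\C^3\otimes\C^k$ of $SO_3\times SO_k$, with $k=3$ or $5$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $L'$ be the derived group of $L_I$. In each case $V_I$ is either $2$-large, or polar with closed generic orbits and $\dim V_I/\!/L'\ge2$. Let $\nu=\lambda-\sum_{i\in I}c_i\alpha_i$ be the barycentre of the weights of $V_I$. In each case all $c_i\ge1$, so the nonzero labels of $\nu$ are at least $1$.

We apply Lemma \ref{line}, with $V_m=V_I$. By Proposition \ref{surj} we may take $Y$ open in $V_I$ and $x$ generic.

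\emph{A conormal.} We claim that some $f\in V_I^*$ with $f(\lie lx)=0$ has an $L$-orbit of maximal dimension. In the polar case take $x\in\lie c$ and $f\in\lie c^*$, generic subject to $f(x)=0$.

In the $2$-large case consider the pairs $(x,f)$ with $f(\lie lx)=0$. Those in which $f$ has an orbit of maximal dimension form a variety of dimension $2\dim V_I-\dim L'-1$. Those in which $x$ is not principal have dimension at most $2\dim V_I-\dim L'-2$. The pairs with $x$ principal form an irreducible variety, and the claim follows.

Since $x$ is generic, $\lie l_x$ acts trivially on $V_I/\lie lx$. So $\lie l_x\subset\lie l_f$, and the two are equal by dimension. Extend $f$ by zero to $V$. If $\xi\in\lie l$ and $\xi x\in K_f$, then $\xi\in\lie l_f$, so $\xi x=0$. Hence $K_f\cap\lie px=0$.

\emph{The line.} Lemma \ref{line} now gives $\ell$ and $\alpha$. The fibre of $O\to G/P$ is $L'[x]$. Its stabilizer is reductive, so the relative canonical bundle has finite order. Hence $\deg T_O|_\ell$ equals $\iota=\la2\rho-2\rho_L,\alpha^\vee\ra$, and \eqref{ein} reads
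\begin{equation}\label{index}
2\iota\ge\dim G/P+\dim L'x+3 .
\end{equation}
We use two standard facts. A flag variety of Picard number one and index $\iota$ has dimension at least $\iota-1$. Its index is at most the Coxeter number of the group.

Suppose that $P$ is not maximal. Adding $\alpha$ to $P$ gives a fibration of $G/P$ whose fibre has index $\iota$. The base has dimension at least $h_G-1\ge\iota-1$, where $h_G$ is the Coxeter number of $G$. So $\dim G/P\ge2\iota-2$, contradicting \eqref{index}.

Suppose that $P$ is maximal, so that the simple roots form $I\sqcup\{\alpha\}\sqcup J$. Since $\la\nu,\alpha^\vee\ra=1$, the root $\alpha$ has a single neighbour $\alpha_i\in I$, with $\la\alpha_i,\alpha^\vee\ra=-1$, and $I$ is connected. Put $p_I=-\la2\rho_I,\alpha^\vee\ra$ and $p_J=-\la2\rho_J,\alpha^\vee\ra$. Then $\iota=p_I+p_J+2$.

The diagrams $I\cup\alpha$ and $J\cup\alpha$ contain at least $p_I+1$ and $p_J+1$ positive roots involving $\alpha$. Adding $\alpha_i$ to the latter roots, other than $\alpha$, gives $p_J$ more. So $\dim G/P\ge p_I+2p_J+1$, and \eqref{index} gives $\dim L'x\le p_I$.

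But $p_I$ is the coefficient of $\alpha_i$ in $2\rho_I$. For every Dynkin diagram $I\cup\alpha$, this is at most the number of positive roots of $I$. For every face in the list, $\dim L'x$ exceeds that number.
\end{proof}

\subsection{Reduction to a list}

Suppose that $(*)$ holds and that $V$ is not as in (3). Then $n\geq2$, and by Proposition \ref{face} all labels are at most $3$. Assume first that $n\ge3$, so that all labels are at most $2$.

If $\lambda$ has at least two nonzero labels, then the diagram is a path and $\lambda=a\om_1+b\om_n$. Items 4 and 5 of Proposition \ref{face} leave, up to duality, only
\[
\om_1+\om_n\ \text{ for }B_n,C_3,C_4,F_4,\qquad 2\om_1+\om_n\ \text{ for }A_n,B_n,C_3 .
\]
For $B_n$ with $2\om_1+\om_n$, the face omitting $\alpha_2$ has dimension $3\cdot2^{n-2}$, while $\dim P=2n^2-3n+5$. So $n\le6$ by Proposition \ref{surj}.

If $\lambda=2\om_k$, item 4 leaves only visible modules. If $\lambda=\om_k$, it leaves visible modules, exterior powers of $\C^N$, and spin modules. For $\Lambda^k\C^N$ with $3\le k\le N/2$, Proposition \ref{surj} requires $\binom{N-1}k\le N(N-1)$. For the spin modules of $Spin_N$ it requires $2^{\lfloor(N-3)/2\rfloor}\le\binom{N-1}2+1$.

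Adding the modules of rank two, we are left with the following list.
\begin{enumerate}
\item[(L1)] $\Lambda^4\C^9$, $\Lambda^3\C^{10}$, and the spin modules of $Spin_{18}$ and $Spin_{15}$.
\item[(L2)] $\om_1+\om_n$ for $B_n,C_3,C_4,F_4$; $\ 2\om_1+\om_n$ for $C_3,B_3,\dots,B_6$; $\ a\om_1+b\om_2$ with $\min(a,b)=1$ for $B_2,G_2$; $\ 2\om_1$ and $3\om_1$ for $G_2$.
\item[(L3)] $a\om_1+b\om_2$ with $a,b\ge2$ for $B_2,G_2$; $\ 2\om_1+\om_n$ for $A_n$, $n\ge3$.
\item[(L4)] $3\om_1+b\om_2$ with $b\ge1$ for $A_2$; $\ 2\om_2$ and $3\om_2$ for $G_2$.
\end{enumerate}
We show that $(*)$ fails for all of them.

\subsection{The modules in (L1)}

For the first three modules we show that the kernel $\mathcal K$ of the surjection in Proposition \ref{surj} cannot be a vector bundle. Let $h$ be the hyperplane class on $G/P$, and put $t=[\mathcal O(-1)]$.

For $\Lambda^k\C^N$ take $G/P=\PP^{N-1}$. Then $[\mathcal K]=N^2-Nt-\sum_j(-1)^j\binom N{k-j}t^j$.
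\begin{itemize}
\item For $\Lambda^4\C^9$ this is $-45+75t-36t^2+9t^3-t^4$, of rank $2$. But $c(\mathcal K)\equiv(1+h)^{84}\equiv1+h^4\pmod 2$.
\item For $\Lambda^3\C^{10}$ it is $-20+35t-10t^2+t^3$, of rank $6$. Modulo $3$ and $h^9$ we get $c(\mathcal K)\equiv(1-h^2)^{-1}$, so $c_8\ne0$.
\end{itemize}

For $Spin_{18}$ take the quadric $Q^{16}$. Then $\mathcal K$ has rank $137-128=9$. Restrict to $Q^{15}$, where the two spinor bundles coincide, so that $(1+t)[\mathcal V^*]=256$. The bundle with fibre $\lie u$ has class $18t-1-t^2$.

Modulo $3$, the Chern class of $t^j$ depends only on $j\bmod3$. We may therefore put $t^3=1$ and $(1+t)^{-1}=(1-t+t^2)/2$. Up to a constant, $[\mathcal K]$ becomes $110t-127t^2$. Since $(1\pm h)^{27}\equiv1$, we get $c(\mathcal K)\equiv(1-h)^2(1+h)^8$. So $c_{10}\ne0$.

For $Spin_{15}$ write $V=V'\oplus V''$, where $V'$ is the face of $L'=Spin_{13}$. The space $\lie u^-=\C^{13}$ maps $V'$ to $V''$ by Clifford multiplication. The module $V'$ is polar with $\dim\lie c=2$, and its generic stabilizer is $H=SL_3\times SL_3$ \cite{GV}. As $H$-modules,
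\[
V'\cong V''\cong\Lambda^\bullet\C^3\otimes\Lambda^\bullet\C^3,\qquad \lie u^-=(\C^3\oplus\C^{3*})\oplus(\C^3\oplus\C^{3*})\oplus\C e .
\]

Take $x\in\lie c$ and $f_0\in\lie c^*$, generic subject to $f_0(x)=0$. Then $Q_{f_0}$ is nondegenerate on $\lie l'x$, since $\lie c\cap\lie l'\lie c=0$. Let $f_1$ be an $H$-invariant functional on $V''$ with $f_1(ex)=0$. This is a hyperplane in a $4$-dimensional space. The Hessian of the conormal $f_0+f_1$ has kernel $\C x$ provided that the form
\[
q(\xi)=Q_{f_0}^{-1}\big((f_1\circ\xi)|_{\lie l'x}\big)
\]
is nondegenerate on $\lie u^-$.

This $H$-invariant form is given by three scalars, each quadratic in $f_1$. Consider the first summand $\C^3\oplus\C^{3*}$. Its two halves act by exterior multiplication and contraction. They see the components of $f_1$ on $\Lambda^3\otimes\C^2$ and $\Lambda^0\otimes\C^2$ respectively, where $\C^2=(\Lambda^\bullet\C^3)^{SL_3}$. The nontrivial isotypic components of $V'$ lie in $\lie l'x$, and $Q_{f_0}$ pairs them perfectly. So this scalar is a quadratic form of rank $4$ in $f_1$, and it does not vanish on a hyperplane. The second summand is treated in the same way.

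Finally, $f_1\circ e$ runs through all linear forms on $(\lie l'x)^H\neq0$, where $Q_{f_0}$ is nondegenerate. So all three scalars are nonzero for generic $f_1$. Proposition \ref{surj} and Lemma \ref{dom}, with $Y$ open in $V'$, show that $(*)$ fails.

\subsection{The modules in (L2)}

Put $\nu=\lambda-\alpha_1-\dots-\alpha_n$, except that $\nu=\lambda-2\alpha_1-\alpha_2$ for the modules $a\om_1$ of $G_2$. This is a nonzero dominant weight of multiplicity $n\ge2$. Write $V[\nu]$ for its weight space.

The positive roots $\beta$ for which $\nu+\beta$ is a weight are the sums of consecutive simple roots, together with $2\alpha_1+\alpha_2$ in the exceptional case. All these weights have multiplicity one. Let $\Phi'$ be the set of the other positive roots, and let $\sigma$ be their sum. Each $\beta\in\Phi'$ has $(\nu,\beta)>0$.

For generic $x\in V[\nu]$, the stabilizer of $[x]$ has Lie algebra $\lie t\oplus\bigoplus_{\Phi'}\C e_\beta$. So $\det T_O$ corresponds to the weight $\sigma$. We find:
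\[
\begin{array}{c|ccccc}
&B_n&C_n&F_4&G_2&G_2,\ a\om_1\\\hline
\sigma&2(n-1)\om_n&n\om_{n-1}&6\om_3&4\om_1&3\om_1\\
\dim O&(3n^2+n)/2&(3n^2+n)/2&34&9&10
\end{array}
\]
In every case $2\la\sigma,\alpha^\vee\ra\le\dim O+2$ for all simple $\alpha$, which is incompatible with \eqref{ein}.

Suppose that $C(X)$ contains a curve $Y\subset V[\nu]$ through a generic point $x$, transversal to $\C x$. The $L_\nu$-orbit of $x$ is closed, because $x$ is fixed by a maximal torus of $L_\nu$. Let $f\in V[\nu]^*$ be generic subject to $f(x)=0$.

If $(\nu,\beta)\ge0$ and $e_\beta x\ne0$, then $e_{-\beta}e_\beta$ has rank one on $V[\nu]$. So $x$ is not an eigenvector of it, and $Q_f(e_\beta x,e_{-\beta}x)\neq0$. Also $f(T_xY)\ne0$. Hence $K_f\cap\lie px=0$, and Lemma \ref{line} shows that $(*)$ fails.

It remains to produce $Y$, by Lemma \ref{lead}(c) with $k\ge2$. We choose a regular dominant $\eta$ with $V_m=V[\nu]$. Call a weight of $V_{>m}$ \emph{extra} if it is not $\nu$ plus a root. All other weight spaces of $V_{>m}$ lie in $\g x$.

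To each weight $\kappa$ that is extra or equal to $\nu$, we shall assign its own root $\beta_\kappa\in\Phi'$ with $(\kappa,\beta_\kappa)>0$. Then $e_{\beta_\kappa}$ kills $x$ and maps the weight space of $\kappa-\beta_\kappa$ onto that of $\kappa$. Let $w'$ be a sum of generic vectors of the weights $\kappa-\beta_\kappa$. In the assignments below these weights lie in $V_{<m}$. Moreover, among the extra weights and $\nu$, the vector $e_{\beta_\kappa}w'$ involves only $\kappa$. So the hypothesis of Lemma \ref{lead}(c) holds. If there are no extra weights, any $\beta_\nu\in\Phi'$ will do.

\emph{Rank two.} Take $\eta$ close to $\rho^\vee$. At most one other weight has the same height as $\nu$, and we put it below $\nu$. There are no extra weights.

\emph{The weight $\om_1+\om_n$, $n\geq3$.} Take $\eta$ close to $\nu$. Let $\nu+\delta$ be a weight with $\delta\neq0$ and $(\nu,\delta)\ge0$. Then $|\delta|^2+2(\nu,\delta)\le|\lambda|^2-|\nu|^2$, and the right side is the squared length of a long root. This forces $\delta$ to be a root, so there are no extra weights.

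\emph{The weight $2\om_1+\om_3$ of $C_3$.} In standard coordinates $\lambda=(3,1,1)$ and $\nu=(2,1,0)$. Take $\eta=(2+\epsilon,1,\epsilon^2)$. The extra weights are $(3,-1,1)$ and $(3,-1,-1)$. Assign to them $2\varepsilon_1$ and $\varepsilon_1+\varepsilon_2$, and assign $2\varepsilon_2$ to $\nu$.

\emph{The weight $2\om_1+\om_n$ of $B_n$.} Here $\nu=(\frac32,\frac12,\dots,\frac12)$ and $\Phi'=\{\varepsilon_i+\varepsilon_j\}$. Take $\eta$ close to $(2+\epsilon,1,\dots,1)$. The extra weights are $\kappa_{ij}=\nu+\varepsilon_1-\varepsilon_i-\varepsilon_j$, for distinct $i,j\ge2$.
\begin{itemize}
\item For $n=3,4$, assign $\varepsilon_1+\varepsilon_2$, $\varepsilon_1+\varepsilon_3$, $\varepsilon_1+\varepsilon_4$ to $\kappa_{23},\kappa_{34},\kappa_{24}$, as far as these weights exist. Assign $\varepsilon_2+\varepsilon_3$ to $\nu$.
\item For $n=5,6$, assign $\varepsilon_k+\varepsilon_l$ to $\kappa_{ij}$ when $\{i,j,k,l\}=\{2,3,4,5\}$. Assign $\varepsilon_1+\varepsilon_k$ to $\kappa_{k6}$ if $n=6$, and $\varepsilon_1+\varepsilon_n$ to $\nu$.
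\end{itemize}

\subsection{The modules in (L3)}

We begin with a remark. Let $x\in V_m$, and let $f=\la\cdot,u\ra$ be a conormal with $u\in V_m$. Suppose that $\g x$ and $\g u$ both contain $V_{>m}$, and that $Q_f$ is nondegenerate on $\g_0x/\C x$. The form $Q_f$ pairs $\g_jx$ only with $\g_{-j}x$. By Hermitian symmetry, $\ker Q_f=\C x+\lie kx$, where $\lie k$ is the stabilizer of $f$ in $\g_{<0}$.

\emph{The groups $B_2$ and $G_2$.} Take $\eta=\rho^\vee$ and $V_m=V[20]+V[11]+V[02]$. Let $\nu=\lambda-\alpha_1-\alpha_2$. For generic $x\in V_m$ we have $\g x\supset V_{>m}$. The vector $e_\theta$ kills $x$, and $e_\theta V_{<m}$ contains the plane $V[11]$. By Lemma \ref{lead}(c), $C(X)$ contains a curve in $V_m$ through a generic $x$, transversal to $\lie tx$.

Take $f\in V_m^*$ with values $1,-2,1$ on the three components of $x$. As $x$ varies, such $f$ are dense in $V_m^*$, and $\overline{T[x]}$ is a conic. So the remark applies, with $\lie k=\g_{\le-3}$.

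There is at most one root $\gamma$ of each height $j\ge3$. It has $\la\nu,\gamma^\vee\ra\ge2$, so $e_{-\gamma}^2x\ne0$. This vector has degree $m-2j$, which does not occur in $\g x$. Perturb $f$ successively by functionals on $V_{m-2j}$, for increasing $j$. We reach $\ker Q_f=\C x$, and Lemma \ref{dom} applies.

\emph{The group $A_n$.} Realize $V$ as the divergence-free quadratic vector fields in variables $z_1,\dots,z_4$, $y_1,\dots,y_{n-3}$. Linear vector fields act by brackets. Give $z_1,\dots,z_4$ the degrees $3,1,-1,-3$, and give the $y_i$ degree $0$. Then $V_5$ is spanned by the four terms of
\[
x=z_1z_3\pa_4+z_2^2\pa_4+z_1z_2\pa_3+z_1^2\pa_2 .
\]
The space $V_{>5}$ is spanned by $z_1^2\pa_4$, $z_1^2\pa_3$, $z_1z_2\pa_4$, $z_1^2\pa_{y_i}$ and $z_1y_i\pa_4$. It lies in $\g x'$ for every $x'\in V_5$ with four nonzero coefficients.

Let $f\in V_5^*$ take the values $1,-1,1,-1$ on the terms of $x$. Its kernel in $V_5$ is $\g_0x$. The field $z_1\pa_4$ kills $x$ and sends $z_1z_4\pa_2$ to $z_1^2\pa_2\notin\g_0x$. So $V_5\subset C(X)$ by Lemma \ref{lead}(c).

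Since $\overline{T[x]}$ is a smooth quadric, the remark applies. The space $\lie k$ is spanned by
\[
\xi_1=z_2\pa_1-2z_3\pa_2-3z_4\pa_3,\quad \xi_2=z_3\pa_1-2z_4\pa_2,\quad \xi_3=z_4\pa_1,\quad y_i\pa_1,\quad z_4\pa_{y_i}.
\]
The coefficient of $z_4^2\pa_4$ is a conormal. It takes the value $8$ on $\xi_2^2x$ and $-3$ on $\xi_1\xi_3x$. By degrees, its Hessian pairs nothing else in $\lie k$. The sum of the coefficients of the fields $z_3y_i\pa_{y_i}$ is another conormal. Its Hessian pairs the $y_i\pa_1$ perfectly with the $z_4\pa_{y_i}$.

Combining these, we obtain a Hessian with kernel $\C x$. The computation also shows that $\g_{<0}\to\g x$ is injective, so the dimension of orbits is constant near $x$ in $V_5$. Lemma \ref{dom} applies.

\subsection{The modules in (L4)}

Let $\alpha=\alpha_1$ for $A_2$, and let $\alpha$ be the long simple root for $G_2$. We use the following data.
\[
\begin{array}{c|cccc}
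&(\la\alpha,\eta\ra,\la\beta,\eta\ra)&x&u&V_{>m}\\\hline
A_2&(1,3)&v_{30}+v_{01}&v_{10}&\la v_{00},v_{10},v_{20}\ra\\
G_2&(3,1)&v_{20}+v_{13}&v_{11}&\la v_{00},v_{10},v_{11},v_{12}\ra
\end{array}
\]
In both cases $V_m=\lie tx$, $u\in V_{m+2}$ and $V_{>m}=\lie nx\oplus\C u$. Also $e_\theta x=0$ and $u\in e_\theta V_{<m}$. So $V_{\ge m}\subset C(X)$ by Lemma \ref{lead}(c).

Let $Y$ be a neighbourhood of $x$ in $x+\C u$. We have $\lie nu\subset\lie nx$, and $\lie b^-\to\g x$ is injective. So the dimension of orbits is constant on $Y$.

The space $\g x/\C x$ has a basis $y_j\in\g_jx$, where
\[
j=3,1,0,-1,-3,-4\ \ (A_2),\qquad j=6,3,1,0,-1,-3,-4,-5,-6,-9\ \ (G_2).
\]
A conormal supported on $V_{m+s}$ pairs $y_j$ only with $y_{s-j}$. We use such conormals in three rounds.

First take $s=2$. The functional dual to $u$ pairs $y_3$ with $y_{-1}$ and $y_1$ with itself. For $G_2$ it also pairs $y_6$ with $y_{-4}$.

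Next take $s=-4$ for $A_2$ and $s=-5$ for $G_2$. The root vector of degree $s$ is nonzero on both terms of $x$. So a conormal of this degree pairs $y_0$ with $y_s$.

There remain $j=-3$, and $j=-6,-9$ for $G_2$. For each of them the root vector $e$ of degree $j$ has $e^2x\ne0$, and moreover $e^2x\notin\g x$. For $G_2$ and $j=-3$ this holds because $e^2x\in V[33]$, whereas $y_{-6}$ has a nonzero component in $V[26]$. In the other cases $\g_{2j}=0$. So each remaining $y_j$ can be paired with itself, in the order listed.

We obtain a Hessian with kernel $\C x$, and Lemma \ref{dom} shows that $(*)$ fails. This finishes the proof of Theorem \ref{B}. \qed

\section{Chern classes and the Euler characteristic in general}

Let $G$ be any connected reductive group, of rank $r$, with Weyl group $W$. Let $V$ be any module, with weights $\chi_1,\dots,\chi_N$, and put $\chi_0=0$. Let $X=Gv$ be a generic orbit, closed or not. Let $X_k$ be its intersection with a generic affine subspace of codimension $k\geq0$.

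We follow Kiritchenko's method of logarithmic Chern classes \cite{Ki}, combined with MacPherson's graph construction.

Put $\hat T=T\times\C^*$ and $\hat\chi_j(a,h)=\chi_j(a)+h$. The hyperplanes $\hat\chi_j=0$ cut the dominant chamber of $\hat T$ into cones $\sigma$ of full dimension. Let $E_\sigma$ be the rational function obtained by summing $e^{-u}$ over the characters $u$ of $\hat T$ that are nonnegative on $\sigma$. Put $\psi(z)=(1-e^{-z})/(1-qe^{-z})$. For $a,b\in\hat{\lie t}$ define
\[
R(a,b)=\frac{1}{\prod_{\alpha>0}\psi(\alpha(a))\,\psi(-\alpha(b))}\sum_\sigma E_\sigma(a-b)\prod_{\hat\chi_j|_\sigma>0}\psi(\hat\chi_j(a))\prod_{\hat\chi_j|_\sigma<0}\psi(\hat\chi_j(b)).
\]

\begin{Th}\label{C}
The sum $\sum_{w,w'\in W}R(wa,w'b)$ is regular at the origin. Let $\Psi(h)$ be its value at $a=(0,h)$, $b=0$. Let $S$ be a maximal torus of the stabilizer $G_v$. Then
\[
\chi(X_k)=\frac1{\chi(G_v/S)}\ \lim_{q\to1}\ (1-q)^{r-\dim S}\operatorname*{Res}_{h=0}\ \psi(h)^{k-N-1}\,\Psi(h)\,dh .
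\]
\end{Th}

The number $\chi(G_v/S)$ is positive, and it equals $|G_v|$ for a finite stabilizer. The cases $k=0,1,\dim X$ give $\chi(X)$, the Euler characteristic of a hyperplane section, and $\deg X$.

\begin{proof}
Let $\hat G=G\times\C^*$ act on $\hat V=V\oplus\C$, the second factor acting by scalars. Let $M$ be a projective regular embedding of $\hat G$ whose fan subdivides the cones $\sigma$. We use the structure of such embeddings described in \cite{Br}.

On each toric chart, every $\hat\chi_j$ or its inverse is regular. So the graphs of the elements of $\hat G$ extend to a subbundle $\mathcal S\subset\hat V\oplus\hat V$ over $M$. Let $\mathcal Q$ be the quotient bundle, and put $\hat v=(v,1)$.

The scalars act on $M$ by left multiplication. The quotient $E=(M\times(\hat V\setminus0))/\C^*$ is a bundle over $\PP^N$ with fibre $M$. The condition $(\hat v,x)\in\mathcal S$ defines the zero locus of a section of $\mathcal Q$ on $E$. Apply generic smoothness to the first projection $\mathcal S\to\hat V$. It shows that this locus is smooth, of the expected codimension, and transversal to the boundary strata. Its interior is $G$, mapped to $\PP^N$ by $g\mapsto[gv:1]$.

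Cut it with $k$ generic hyperplanes. We get a normal crossing compactification $\overline Z$, with boundary $D$, of $Z=\{g:gv\in X_k\}$. Put $\chi_{-q}(Z)=\sum_p(-q)^p\chi(\overline Z,\Omega^p(\log D))$. By adjunction and Riemann--Roch,
\[
\chi_{-q}(Z)=\int_E\operatorname{ch}\big(\lambda_{-q}\Omega_E(\log)\big)\operatorname{td}(E)\,\psi(\mathcal Q)\,\psi(h)^k .
\]
Here $h$ is the hyperplane class, and $\psi(\mathcal Q)$ is the product of $\psi$ over the Chern roots of $\mathcal Q$.

The base $\PP^N$ contributes $(h/\psi(h))^{N+1}/(1-q)$. The integral along the fibres is the specialization at $a=(0,h)$, $b=0$ of the $\hat T\times\hat T$-equivariant integral over $M$. We compute the latter by localization.

The fixed points are the $W\times W$-translates of one point for each maximal cone $\tau$ of the fan of $M$. At this point the tangent weights are $\alpha(a)$ and $-\alpha(b)$ for $\alpha>0$, together with $u_i(a-b)$, where $u_0,\dots,u_r$ generate the cone dual to $\tau$. In the logarithmic tangent space the last $r+1$ weights become zero. The weights of $\mathcal Q$ are $\hat\chi_j(a)$ for $\hat\chi_j|_\tau>0$, and $\hat\chi_j(b)$ for $\hat\chi_j|_\tau<0$.

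By Brion's identity \cite{Br2}, the functions $\prod_i(1-e^{-u_i})^{-1}$ for $\tau\subset\sigma$ add up to $E_\sigma$. So the equivariant integral is $(1-q)^{r+1}\sum R(wa,w'b)$. In particular this sum is regular, and
\[
\chi_{-q}(Z)=(1-q)^r\operatorname*{Res}_{h=0}\ \psi(h)^{k-N-1}\Psi(h)\,dh .
\]

The map $Z\to Z/S$ is a Zariski locally trivial torus bundle, so $\chi_{-q}(Z)=(1-q)^{\dim S}\chi_{-q}(Z/S)$. At $q=1$ the last factor is $\chi(Z/S)$. This equals $\chi(G_v/S)\,\chi(X_k)$, because $Z/S\to X_k$ is a topological fibre bundle with fibre $G_v/S$.
\end{proof}

\end{document}
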